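# Classification of stochastically continuous Markovian holonomy fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gabriel's conjecture that every regular Markovian holonomy field is a Yang–Mills field, and answer Lévy's question whether such a field is determined by its Lévy process. More generally, we classify all stochastically continuous Markovian holonomy fields with values in a compact Lie group, on oriented and on unoriented surfaces. We assume neither the Feller property nor positivity of partition functions, and require invariance only under diffeomorphisms.

## 1. Introduction

A Markovian holonomy field assigns a measure on holonomies to every compact surface with an area measure and boundary conditions. These measures are invariant under area-preserving maps and compatible with cutting. The field is *regular* if it is stochastically continuous and its total masses are continuous in the area and boundary conditions (the Feller property).

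**Previous results.**

- Lévy [L] showed that a regular field determines a Lévy process, which in turn determines the total masses. For each admissible Lévy process he constructed a regular field [L, Theorem 4.3.1], called its Yang–Mills field, extending the Brownian case of [D, Se]. Just after stating that theorem, he asks whether the field associated with a given process is unique.
- Gabriel [G, Theorem 9.1] classified the analogous fields on the plane. He deduced that an oriented regular field with positive masses agrees with the Yang–Mills field on loops lying in a genus-zero piece cut off by a simple curve [G, Theorem 11.23]. In the presence of marks, his result holds for almost every constraint. He conjectured that the two fields coincide [G, Conjecture 11.21].

I know of no later progress on this conjecture. Recent work such as [LN] concerns convergence of lattice models to the fields that Lévy constructed.

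**New results.** We determine the field on all paths, in every genus and for every constraint, including on non-orientable surfaces (Theorem 1). We then determine exactly which Lévy processes occur when only stochastic continuity is assumed (Theorem 2).

**Method.** Make a hole with free boundary condition in every face of a graph. An edge can then be replaced by any of $n$ parallel copies without changing the law of the holonomies. After making further holes between the copies, the normalisation axiom forces their holonomies to be pairwise orthogonal in every nontrivial irreducible representation. Averaging over the copies shows that the edge is Haar distributed and independent of the others. Filling in the holes gives the Yang–Mills formula.

The use of free boundary conditions, and the idea of deriving independence from symmetry, come from [G]. A related orthogonality argument appears in [MTV]. Our existence proof uses flat connections with random punctures, an idea found for finite groups in [L] and for the plane in [Sa].

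## 2. Definitions and statements

Let $G$ be a compact Lie group, possibly disconnected or finite, with Haar probability measure $dx$. Fix a faithful unitary representation $\rho$ and the bi-invariant distance $d(x,y)=\|\rho(x)-\rho(y)\|_{\rm HS}$.

We treat two settings together. In the *oriented* setting of [G], surfaces are oriented and maps preserve orientation. In the *unoriented* setting, all surfaces and maps are permitted.

### Fields

A *decorated surface* $\Sigma$ consists of:

- a compact smooth surface $M$, possibly with boundary, with a smooth positive area measure $|\cdot|$;
- finitely many disjoint smooth circles in its interior, called *marks*;
- a conjugacy class $C(l)$, called a *constraint*, for each oriented mark or boundary circle $l$, with $C(l^{-1})=C(l)^{-1}$.

Let $\Gamma$ be the union of the marks and $\partial M$. The components of $M\setminus\Gamma$ are the *regions*.

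A *path* is a rectifiable curve up to increasing reparametrisation. We write $p_k\to p$ if the endpoints agree, suitable parametrisations converge uniformly, and the lengths converge. This notion does not depend on the Riemannian metric [L].

A *holonomy* is a map $h$ from paths to $G$ with $h(p^{-1})=h(p)^{-1}$ and $h(pq)=h(q)h(p)$. A gauge transformation $j:M\to G$ replaces $h(p)$ by $j(p(1))^{-1}h(p)j(p(0))$.

Our measures on holonomies are defined on the cylinder $\sigma$-field and are gauge invariant. By averaging test functions, this is equivalent to defining them on gauge-invariant events only, as in [L, G]. We write $\mu[\varphi]=\int\varphi\,d\mu$.

A *Markovian holonomy field*, or simply a *field*, is a family of finite measures $\mu_\Sigma$ with the following properties.

- **(A1)** Almost everywhere, $h(l)\in C(l)$ for each circle $l$ of $\Gamma$.
- **(A2)** $\mu_\Sigma$ depends measurably on the constraints.
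- **(A3)** Integrating the constraint of a mark against Haar measure gives the measure without that mark.
- **(A4)** Diffeomorphisms preserving area, marks and constraints preserve the measures.
- **(A5)** The measure of a disjoint union is the product measure.
- **(A6)** Let $\Sigma'$ be obtained by cutting along a mark, with gluing map $g:M'\to M$. Then $\mu_{\Sigma'}[\varphi]=\mu_\Sigma[\varphi(h\circ g)]$ for every bounded gauge-invariant $\varphi$. The new boundary inherits the constraint of the mark, squared if the mark is one-sided.
- **(A7)** If $M$ is connected and has no marks, the integral of $\mu_\Sigma[1]$ over the constraint of any one boundary circle is $1$.

The field is *stochastically continuous* if $\mu_\Sigma[d(h(p_k),h(p))]\to0$ whenever $p_k\to p$. It is *Fellerian* if $\mu_\Sigma[1]$ is jointly continuous in the constraints and in a scaling factor for the area.

The versions of (A4) in [L] and [G] involve homeomorphisms. They imply (A4) and are implied by the following property.

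- **(A4⁺)** Let $\psi:\Sigma\to\Sigma'$ be a homeomorphism preserving area, marks and constraints. Let $p_1,\dots,p_m$ be paths whose images are also paths. Then the distribution of $(h(p_i))_i$ under $\mu_\Sigma$ equals that of $(h(\psi p_i))_i$ under $\mu_{\Sigma'}$.

### Graphs

A *topological graph* on $\Sigma$ is a finite embedded graph containing $\Gamma$ whose faces are open discs. It is a *graph* if its edges are rectifiable. The boundary loop $\partial F$ of a face is oriented positively. In the unoriented setting we orient each face arbitrarily. Edges not contained in $\Gamma$ are *free*.

The *uniform measure* $U^{\mathbb G}$ on edge holonomies is defined as follows. Free edges are independent and Haar distributed. Independently, on each circle $l$ of $\Gamma$, put an element of $C(l)$ on one edge and $1$ on the others, and apply a Haar-distributed gauge transformation. We use four elementary properties.

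- **(U1)** $U^{\mathbb G}$ is the only gauge-invariant probability measure that obeys the constraints and makes the free edges independent Haar variables, independent of the edges in $\Gamma$. Indeed, the gauge group acts transitively on the configurations on $\Gamma$ that obey the constraints.
- **(U2)** $U^{\mathbb G}$ is weakly continuous in $C$. Integrating over $C(l)$ makes the edges of $l$ independent Haar variables.
- **(U3)** A set of edges that omits at least one edge from each circle of $\Gamma$ carries independent Haar variables.
- **(U4)** If the region containing $F$ has at least two faces, then $h(\partial F)$ is Haar distributed. Indeed, some free edge occurs exactly once in $\partial F$.

### Results

A *Lévy density* is a family $(Q_t)_{t>0}$ of Borel class functions $G\to[0,\infty)$ such that
$$
\int Q_t\,dx=1,\qquad Q_s*Q_t=Q_{s+t}\ \text{ at every point},\qquad Q_t\,dx\to\delta_1\ \text{ as }t\to0 .
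$$
The measures $Q_t\,dx$ are the marginals of a conjugation-invariant Lévy process. The law of this process determines $Q$ at every point, because $Q_t=Q_{t/2}*Q_{t/2}$.

In the unoriented setting, call $Q$ *allowed* if $Q_t(x^{-1})=Q_t(x)$. In the oriented setting, call $Q$ *allowed* if
$$
\int_{G^{2g+p}}Q_t\Big(\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^p u_jx_ju_j^{-1}\Big)\,da\,db\,du<\infty \tag{1}
$$
for all $t>0$, all $g,p\ge0$ and all $x_1,\dots,x_p\in G$.

**Theorem 1.** *Let $\mu$ be a stochastically continuous field, in either setting. Let $Q_t(x)$ be its mass on a disc of area $t$ whose positively oriented boundary has constraint $x$. Then $Q$ is an allowed Lévy density, and $Q$ determines $\mu$. For every $\Sigma$ and every graph $\mathbb G$ on $\Sigma$,*
$$
\mu_\Sigma|_{\mathbb G}=\prod_F Q_{|F|}(h(\partial F))\;U^{\mathbb G}(dh). \tag{2}
$$

**Theorem 2.** *In either setting, $\mu\mapsto Q$ is a bijection from stochastically continuous fields onto allowed Lévy densities. Moreover:*

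1. *Every stochastically continuous field satisfies* (A4⁺).
2. *Such a field is Fellerian if and only if $Q_t\in L^2(G)$ for all $t>0$.*
3. *The Feller property is automatic in the unoriented setting. It can fail in the oriented setting.*

**Corollary 3.** *Every regular Markovian holonomy field in the sense of* [G] *is a Yang–Mills field. Every regular Markovian holonomy field in the sense of* [L] *is determined by its Lévy process.*

By Theorem 2(1), the classification is the same for every version of the invariance axiom. This also repairs the gap in Lévy's proof of homeomorphism invariance noted in [G, Remark 3.12], without weakening the axiom.

### Quoted results

A metric is *adapted* to $\Sigma$ if the circles of $\Gamma$ are geodesics. Such metrics exist and need not be related to the area measure. A *geodesic graph* is a graph with piecewise geodesic edges for an adapted metric. Besides standard surface topology, we use the following results.

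- **(L1)** [L, Propositions 1.2.12 and 1.4.8] Every path is a limit of piecewise geodesic paths. Any finitely many piecewise geodesic paths are paths in one geodesic graph.
- **(L2)** (Moser's theorem; see [L, Proposition 4.1.1].) Two connected oriented decorated surfaces without marks are isomorphic if they have the same genus, total area and boundary constraints.
- **(L3)** [L, Proposition 2.2.3] Consistent finite-dimensional distributions of holonomies define a unique measure on holonomies.
- **(L4)** [L, Theorem 3.3.1] Let $S$ be a compact Riemannian surface with geodesic boundary. Let $(\mathcal G,\delta)$ be a complete metric group in which translations and inversion are isometries. Let $H$ be a $\mathcal G$-valued holonomy on piecewise geodesic paths. Suppose that $\delta(1,H(l))\le K\sqrt{\operatorname{area}(D)}$ for every simple piecewise geodesic loop $l$ bounding a disc $D$. Then $H$ extends to all paths so that $H(p_k)\to H(p)$ whenever $p_k\to p$.

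Only (L1) and (L2) are needed for uniqueness.

## 3. Free boundary conditions give the uniform measure

In Sections 3 and 4, $\mu$ is a stochastically continuous field.

Suppose that $k$ disjoint smooth circles in $M\setminus\Gamma$ form the common boundary of two complementary subsurfaces $M'$ and $M''$, not necessarily connected. Axioms (A3), (A6) and (A5) give
$$
\mu_\Sigma|_{M'}=\int_{G^k}\mu_{M'',x}[1]\;\mu_{M',x}\,dx, \tag{3}
$$
where $x$ lists the constraints on these circles. The axioms give this for gauge-invariant test functions, which suffices because both sides are gauge invariant.

We say that loops $c_k$ *approach* a loop $c$ if $\sigma_kc_k\sigma_k^{-1}\to c$ for some paths $\sigma_k$. Under a stochastically continuous measure, $f(h(c_k))\to f(h(c))$ in $L^1$ for every continuous class function $f$.

A *perforation* of a graph $\mathbb G$ is a surface $N$ obtained from $M$ by removing the interiors of finitely many disjoint smooth closed discs in $M\setminus\mathbb G$, at least one in each face. We call these discs *holes*. Keep the marks and constraints of $\Sigma$, put constraints $y$ on the boundaries of the holes, and set
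$$
\nu_N=\int\mu_{N,y}\,dy .
$$

**Lemma 4.**

1. *$\nu_N$ is a stochastically continuous probability measure.*
2. *Let $c$ be a smooth circle in the interior of $N$ that bounds a disc in a region of $\Sigma$. If that region has holes both inside and outside the disc, then $h(c)$ is Haar distributed under $\nu_N$.*
3. *Let $N'$ be another perforation. Suppose that every hole of $N$ lies in the interior of a hole of $N'$, and every hole of $N'$ contains a hole of $N$. Then $\nu_N|_{N'}=\nu_{N'}$.*
4. *The law $\lambda_{\mathbb G}=\nu_N|_{\mathbb G}$ does not depend on $N$.*

*Proof.* (1) Cut $N$ along all marks. Every resulting component borders a hole, so (A5)–(A7) give total mass $1$. Stochastic continuity follows by dominated convergence.

(2) Add $c$ as a mark with constraint $x$, and cut along all marks. Every component again borders a hole, so the mass integrated over $y$ is $1$ for every $x$. By (A3) and (A1), $\nu_N[f(h(c))]=\int f\,dx$ for class functions $f$. The law of $h(c)$ is conjugation invariant, so it is Haar measure.

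(3) Apply (3). The pieces cut off are discs containing at least one hole, and their masses integrate to $1$ by (A7).

(4) Each face is diffeomorphic to the plane. Given two perforations, choose in each face one disc whose interior contains the holes of both in that face, and apply part 3. ∎

The next proposition is the main step.

**Proposition 5.** *For every geodesic graph, $\lambda_{\mathbb G}=U^{\mathbb G}$.*

*Proof.* By (U1), it suffices to show that each free edge $e$ is Haar distributed and independent of the family of all other edges. Let $\varphi$ be a bounded function of the other edges, and let $\pi$ be a nontrivial irreducible unitary representation of $G$. By the Peter–Weyl theorem, we must prove that
$$
\lambda_{\mathbb G}\big[\varphi\,\pi(h(e))\big]=0. \tag{4}
$$

*Step 1: moving the edge does not change the law.* Near a smooth interior point of $e$, choose coordinates in which the area measure is $du\,dv$ and $e$ is the line $v=0$. Take a box $B=[-r,r]^2$ that meets $\mathbb G$ only along this line.

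Choose a smooth function $\theta$ supported in $(-r,r)$ and equal to $1$ on $[-r/2,r/2]$. Choose a smooth function $\beta\ge0$ that is positive exactly on $(-r/2,r/2)$ and satisfies $\|\beta\|_\infty\|\theta'\|_\infty<1$. For $0\le s\le1$, set
$$
\Phi_s(u,v)=\big(u,\;v+s\beta(u)\theta(v)\big).
$$
Extended by the identity, $\Phi_s$ is a diffeomorphism of $M$. It fixes every edge other than $e$, and preserves the orientation if there is one. Put $e_s=\Phi_s(e)$ and $\mathbb G_s=\Phi_s(\mathbb G)$.

The Jacobian of $\Phi_s$ equals $1$ outside the compact set $B\cap\{|v|\ge r/2\}$, which is disjoint from $\mathbb G$. Choose a perforation $N$ of $\mathbb G$ whose holes contain this set in their interiors. Then $\Phi_s$ preserves area on $N$, and $\Phi_s(N)$ is a perforation of $\mathbb G_s$. By (A4),
$$
\lambda_{\mathbb G_s}\big[\varphi\,\pi(h(e_s))\big]=\lambda_{\mathbb G}\big[\varphi\,\pi(h(e))\big]. \tag{5}
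$$

*Step 2: the copies are orthogonal.* Fix $n$. For $1\le i<j\le n$, consider the lens
$$
L_{ij}=\Big\{|u|<\tfrac r2,\ \ \tfrac in\beta(u)<v<\tfrac jn\beta(u)\Big\}.
$$
Form $N'$ from $M$ by making one hole in $F\setminus B$ for each face $F$ of $\mathbb G$, and one hole in each $L_{i,i+1}$. Then $N'$ is a perforation of every $\mathbb G_{i/n}$.

The loop $\partial L_{ij}$ is approached by smooth circles, obtained by cutting off its two cusps and rounding the corners. These circles satisfy the hypothesis of Lemma 4(2). Hence $h(\partial L_{ij})$ is Haar distributed under $\nu_{N'}$.

The element $h(e_{i/n})h(e_{j/n})^{-1}$ is conjugate to $h(\partial L_{ij})^{\pm1}$. Therefore the unitary matrices $V_i=\pi(h(e_{i/n}))$ satisfy
$$
\nu_{N'}\big[\operatorname{tr}(V_iV_j^*)\big]=0\qquad(i\ne j).
$$

*Step 3: averaging.* By (5) and Lemma 4(4), the left side of (4) equals $\nu_{N'}[\varphi V_i]$ for every $i$. The Cauchy–Schwarz inequality now gives
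$$
\big\|\lambda_{\mathbb G}[\varphi\,\pi(h(e))]\big\|_{\rm HS}
=\Big\|\nu_{N'}\Big[\varphi\cdot\frac1n\sum_{i=1}^nV_i\Big]\Big\|_{\rm HS}
\le\|\varphi\|_\infty\sqrt{\frac{\dim\pi}{n}} .
$$
Letting $n\to\infty$ proves (4). ∎

## 4. Filling the holes

View an annulus of area $t$ as a planar disc with a smaller disc removed, and orient both circles anticlockwise. Let $A_t(x,y)$ be its mass with outer constraint $x$ and inner constraint $y$. By (L2) and (A4), both $A_t$ and $Q_t$ are well defined. For a class function $f$, put
$$
P_tf(x)=\int A_t(x,y)f(y)\,dy .
$$
By (A7), $A_t$ has integral $1$ in each variable. Thus $P_t$ is a contraction for the $L^1$ norm and for the supremum norm. By (3),
$$
P_sP_t=P_{s+t},\qquad P_sQ_t=Q_{s+t}. \tag{6}
$$

**Lemma 6.** *For every integrable class function $f$, the map $t\mapsto P_tf$ is continuous in $L^1(G)$.*

*Proof.* By (6) and contractivity, it suffices to prove that $P_\varepsilon f\to f$ for continuous $f$.

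Take the cylinder $(\mathbb R/\mathbb Z)\times[-1,1]$ and integrate over both boundary constraints. This gives a stochastically continuous probability measure $\nu$. Let $c_\varepsilon$ be the circle at height $\varepsilon$, with the orientations used to define $A_\varepsilon$. Restricting to the annulus between $c_0$ and $c_\varepsilon$ by (3) and (A7), we obtain
$$
\|P_\varepsilon f-f\|_1\le\iint A_\varepsilon(x,y)\,|f(y)-f(x)|\,dx\,dy
=\nu\big[\,|f(h(c_0))-f(h(c_\varepsilon))|\,\big].
$$
This tends to $0$ because $c_\varepsilon$ approaches $c_0$. ∎

**Proposition 7.** *Formula (2) holds for every geodesic graph with at least two faces in each region.*

*Proof.* Let $N$ be a perforation with exactly one hole $D_F$ in each face $F$, and put $t_F=|F|-|D_F|$. Let $\varphi\ge0$ be a bounded function of the edges. We claim that, for bounded class functions $f_F\ge0$,
$$
\nu_N\Big[\varphi\prod_Ff_F(h(\partial D_F))\Big]
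=U^{\mathbb G}\Big[\varphi\prod_F(P_{t_F}f_F)(h(\partial F))\Big]. \tag{7}
$$

Each face is the interior of a geodesic polygon, possibly with boundary identifications. Pushing its boundary inwards and rounding the corners gives smooth closed discs $E_F^k\subset F$ with the following properties: their interiors contain $D_F$, their areas tend to $|F|$, and $\partial E_F^k$ approaches $\partial F$. Put $t_F^k=|E_F^k|-|D_F|$.

Cut off the annuli between $\partial E_F^k$ and $\partial D_F$. By (A1), (3) and Lemma 4(3), the left side of (7) equals
$$
\nu_N\Big[\varphi\prod_F(P_{t_F^k}f_F)(h(\partial E_F^k))\Big].
$$

Under $\nu_N$, each $h(\partial E_F^k)$ is Haar distributed by Lemma 4(2). So is $h(\partial F)$, by Proposition 5 and (U4). Use Lemma 6, and approximate $P_{t_F}f_F$ in $L^1(G)$ by continuous class functions. This gives
$$
(P_{t_F^k}f_F)(h(\partial E_F^k))\longrightarrow(P_{t_F}f_F)(h(\partial F))\quad\text{in }L^1(\nu_N).
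$$
The factors are uniformly bounded, so their product converges too. Proposition 5 now yields (7).

By monotone convergence, (7) also holds for $f_F=Q_{|D_F|}$. Its left side is then $\mu_\Sigma[\varphi]$, by (3). By (6), its right side is the integral of $\varphi$ against the right side of (2). ∎

**Corollary 8.** *$Q$ is a Lévy density, symmetric in the unoriented setting, and $Q$ determines $\mu$.*

*Proof.* Axiom (A7) gives $\int Q_t\,dx=1$. Apply Proposition 7 to a disc with constraint $x$, divided by a chord into faces of areas $s$ and $t$. Comparing total masses gives $Q_{s+t}(x)=(Q_s*Q_t)(x)$ for every $x$.

Next take a fixed disc and integrate over its boundary constraint. By (3) and (A7), an interior circle enclosing area $t$ has holonomy of law $Q_t\,dx$. Shrinking circles through a fixed point converge to the constant loop, so $Q_t\,dx\to\delta_1$. In the unoriented setting, a reflection of the disc gives $Q_t(x^{-1})=Q_t(x)$.

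By (L1), any finitely many piecewise geodesic paths lie in a geodesic graph. Adding a small triangle in each region to the family ensures that Proposition 7 applies. Hence $Q$ determines their joint distribution. By (L1) and stochastic continuity, $Q$ determines $\mu_\Sigma$. ∎

Together with Lévy's existence theorem, this already proves Corollary 3. The remaining sections construct a field for every allowed $Q$.

## 5. Flat connections on punctured surfaces

Let $Q$ be a Lévy density, symmetric in the unoriented setting. For a topological graph with positive face weights $a=(a_F)$, define the possibly infinite measure
$$
Y_a^{\mathbb G}=\prod_FQ_{a_F}(h(\partial F))\;U^{\mathbb G}.
$$
The first lemma is classical [Mi, L]. We include its proof because $Q_t$ may be unbounded.

**Lemma 9.**

1. *If $\mathbb G'$ refines $\mathbb G$ and $a_F=\sum_{F'\subset F}a'_{F'}$, then $Y_{a'}^{\mathbb G'}$ restricts to $Y_a^{\mathbb G}$.*
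2. *Let $g:M'\to M$ be the gluing map of a cut along a mark. Then $Y_a^{g^{-1}\mathbb G}[\varphi]=Y_a^{\mathbb G}[\varphi(h\circ g)]$ for every gauge-invariant $\varphi\ge0$.*

*Proof.* (1) Inside each face of $\mathbb G$, erase edges separating distinct faces until one face remains. Each such edge is free. By Tonelli's theorem, integrating over it replaces $Q_s$ and $Q_t$ by $Q_s*Q_t=Q_{s+t}$, evaluated on the boundary of the merged face.

The remaining extra edges form trees, and can be pruned without changing the conjugacy classes of the face holonomies. Finally erase the extra vertices of degree two. This preserves the uniform measure, by (U1).

(2) The gauge average of the image of $U^{\mathbb G}$ is $U^{g^{-1}\mathbb G}$, by (U1). The faces and their weights are unchanged. ∎

Let $z\subset M\setminus\Gamma$ be a finite set meeting every region. A *flat connection* on $M\setminus z$ is a holonomy on continuous paths in $M\setminus z$ that depends only on homotopy classes with fixed endpoints.

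A *spine* for $z$ is a topological graph avoiding $z$, with exactly one point of $z$ in each face. Spines exist, and each is a deformation retract of $M\setminus z$. Every topological graph that avoids $z$ and has at least one point of $z$ in each face can be refined to a spine.

**Lemma 10.** *There is a unique gauge-invariant probability measure $U_z$ on flat connections whose restriction to every spine $\mathbb G$ is $U^{\mathbb G}$.*

*Proof.* We may assume that $M$ is connected. Gauge-invariant laws on flat connections correspond to conjugation-invariant laws of the holonomies of the free group $\pi_1(M\setminus z)$. So do gauge-invariant laws on the edges of a spine. We must show that two spines give the same law.

First ignore the constraints, and put independent Haar variables on all edges. Contracting a spanning tree shows that some free basis has independent Haar holonomies. Elementary Nielsen transformations preserve product Haar measure, so every free basis has this property. The resulting law $U^0$ therefore does not depend on the spine.

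By (U2), each spine gives a weakly continuous disintegration $C\mapsto U^{\mathbb G}$ of $U^0$ with respect to the conjugacy classes of the circles of $\Gamma$. The law of these classes has full support. Two continuous disintegrations agree almost everywhere, and hence everywhere. ∎

The definition of $U_z$ is purely topological. It is therefore equivariant under all homeomorphisms preserving marks and constraints.

Give each $w\in z$ a weight $a_w>0$, and write $a(E)=\sum_{w\in z\cap E}a_w$. Let $m_w$ be a small positive loop around $w$, and set
$$
\mu_{z,a}=\prod_{w\in z}Q_{a_w}(h(m_w))\;U_z .
$$
Suppose that $\mathbb G$ avoids $z$ and each of its faces meets $z$. Refining $\mathbb G$ to a spine and applying Lemma 9(1) gives
$$
\mu_{z,a}|_{\mathbb G}=Y^{\mathbb G}_{(a(F))_F}. \tag{8}
$$

**Lemma 11.** *For fixed $\Sigma$, the mass of $Y_a^{\mathbb G}$ depends only on the total weights of the regions. For a connected oriented surface without marks, it is the integral in (1), with $t$ the total weight. If $Q$ is allowed, the mass is always finite.*

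*Proof.* Erase edges, as in Lemma 9(1), until each region has one face. Any two graphs of this kind are spines for a common set $z$, so their masses agree by (8). The standard one-face graph gives the integral in (1).

For finiteness, cut along all marks using Lemma 9(2). In the oriented setting, apply (1) to each component. In the unoriented setting,
$$
\|Q_t\|_2^2=Q_{2t}(1)<\infty, \tag{9}
$$
so each $Q_t=Q_{t/2}*Q_{t/2}$ is bounded. ∎

## 6. Existence

**Proposition 12.** *For every allowed $Q$, there is a stochastically continuous field that satisfies* (A4⁺) *and satisfies (2) on every graph.*

*Proof.* Fix $\Sigma$ and an adapted metric. In each region $R$, choose $n$ independent points distributed according to normalised area, and give each the weight $|R|/n$. Call the resulting weighted set $(z,a)$.

A rectifiable path has area zero, so it almost surely avoids $z$. We can therefore define the finite-dimensional distributions of
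$$
\mu^n=\mathbb E\,\mu_{z,a}.
$$
The integrand is measurable because it is locally constant in $z$: a small displacement of $z$ is realised by a homeomorphism fixing $\Gamma$ and the given paths. By Lemma 11, all the measures $\mu_{z,a}$ have the same finite mass.

*Step 1: convergence on graphs.* Fix a graph $\mathbb G$, and let $Y^{\mathbb G}$ denote the right side of (2). Let weights $b_F$ tend to $|F|$, keeping total weight $|R|$ in each region $R$. We claim that
$$
Y_b^{\mathbb G}\to Y^{\mathbb G}\quad\text{in total variation}. \tag{10}
$$

The map $t\mapsto Q_t$ is continuous in $L^1$, because $Q_\varepsilon\,dx$ is an approximate identity. If $F$ is the only face in its region, then $b_F=|F|$. Otherwise $h(\partial F)$ is Haar distributed by (U4). Hence the densities with respect to $U^{\mathbb G}$ converge in measure. Their integrals are equal by Lemma 11, so Scheffé's lemma gives (10).

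By the law of large numbers, $a(F)\to|F|$ in probability. In particular, every face meets $z$ with probability tending to $1$. Equations (8) and (10) now give $\mu^n|_{\mathbb G}\to Y^{\mathbb G}$.

*Step 2: a local estimate, uniform in $n$.* A *cell* is a closed topological disc $B\subset M$ with piecewise geodesic boundary that lies in a coordinate chart and contains no whole circle of $\Gamma$. The interiors of the cells, relative to $M$, cover $M$.

Fix a cell $B$. Use the chart to embed it in the interior of a round hemisphere $S$, preserving orientation in the oriented setting. On flat connections on $S\setminus(z\cap B)$, define
$$
\kappa_z=\prod_{w\in z\cap B}Q_{a_w}(h(m_w))\;U^0,\qquad \kappa^n=\mathbb E\,\kappa_z,
$$
where $U^0$ is the unconstrained law from the proof of Lemma 10. These are probability measures. Under $\kappa_z$, any free basis consisting of one positive lasso around each puncture has independent holonomies with densities $Q_{a_w}$.

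Let $l$ be a simple loop avoiding the punctures and bounding a disc $D\subset S$. The basis can be chosen so that $l^{\pm1}$ is the product of the lassos of the punctures in $D$. Thus $h(l)^{\pm1}$ has density $Q_{a(D\cap B)}$, or equals $1$ if $D$ contains no puncture.

The matrices $\int\rho(x)Q_t(x)\,dx$ form a continuous semigroup $\exp(tJ)$. Hence, for some constant $K$,
$$
\int d(1,x)^2Q_t(x)\,dx=2\operatorname{Re}\operatorname{tr}\big(I-\exp(tJ)\big)\le K^2t .
$$
Since $\mathbb E\,a(D\cap B)=|D\cap B|$, it follows that
$$
\sup_n\kappa^n[d(1,h(l))]\le K\sqrt{|D\cap B|}\le K'\sqrt{\operatorname{area}_S(D)} .
$$

Let $\mathcal G$ be the group of sequences $(\xi_n)$, where $\xi_n$ is a $G$-valued random variable under $\kappa^n$, taken modulo null sets. It is complete for the bi-invariant distance $\sup_n\kappa^n[d(\xi_n,\xi'_n)]$. Let $H(p)\in\mathcal G$ be the sequence of holonomies of $p$. By (L4), the restriction of $H$ to piecewise geodesic paths has a continuous extension.

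Each $\kappa^n$ is itself stochastically continuous. Indeed, if $p_k\to p$, then almost surely $p_k$ is eventually homotopic to $p$ in the punctured hemisphere. So the extension equals $H$, coordinate by coordinate. We conclude that
$$
\sup_n\kappa^n\big[d(h(p_k),h(p))\big]\to0\qquad\text{whenever }p_k\to p. \tag{11}
$$

*Step 3: the estimate on $M$.* We claim that
$$
\lim_{k\to\infty}\limsup_{n\to\infty}\mu^n\big[d(h(p_k),h(p))\big]=0\qquad\text{whenever }p_k\to p. \tag{12}
$$

Choose uniformly convergent parametrisations. Divide $[0,1]$ into finitely many intervals, each mapped by $p$ into the interior of a cell. Length is lower semicontinuous and the total lengths converge, so the length of each piece converges.

Join the endpoints of each piece of $p_k$ to the corresponding points of $p$ by short geodesics. These additions cancel in the product of the holonomies. Since $d$ is bi-invariant, it suffices to prove (12) when all the paths lie in one cell $B$.

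Put $\varphi_k=d(h(p_k),h(p))$. This is a gauge-invariant function bounded by $\Delta=\operatorname{diam}G$. Choose a graph $\mathbb G_0$ containing $\partial B$, and for face weights $b$ put
$$
W_b=\prod_{F\not\subset B}Q_{b_F}(h(\partial F)).
$$
Write $W$ for this function when $b_F=|F|$.

Suppose that $z$ meets every face of $\mathbb G_0$, and take $b_F=a(F)$. Refine the faces inside $B$ until each contains one puncture, obtaining a graph $\mathbb G_1$. Then $\mathbb G_1\cap B$ is a deformation retract of $B\setminus z$, so $\varphi_k$ is a function of its edges. By (U3), these edges are independent Haar variables under $U^{\mathbb G_1}$. Therefore
$$
U^{\mathbb G_1}\Big[\varphi_k\prod_{w\in z\cap B}Q_{a_w}(h(m_w))\Big]=\kappa_z[\varphi_k].
$$

By (8), $\mu_{z,a}[\varphi_k]$ is the same integral with the extra factor $W_b$. Split it according to whether $W_b\le\tau$, and use Lemma 9(1) on the remainder:
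$$
\mu_{z,a}[\varphi_k]\le\tau\,\kappa_z[\varphi_k]+\Delta\,Y_b^{\mathbb G_0}(W_b>\tau).
$$
As the weights $b_F$ tend to $|F|$, we have (10), and $W_b\to W$ in measure. Averaging over $z$ therefore gives
$$
\limsup_n\mu^n[\varphi_k]\le\tau\sup_n\kappa^n[\varphi_k]+\Delta\,Y^{\mathbb G_0}(W>\tau-1).
$$
Let $k\to\infty$, using (11), and then let $\tau\to\infty$. The function $W$ and the measure $Y^{\mathbb G_0}$ are finite, so (12) follows.

*Step 4: the limit.* Approximate any finite family of paths by piecewise geodesic paths. By (L1), Step 1 and (12), the $\mu^n$-integral of every Lipschitz function of their holonomies converges. By (L3), the limits define a gauge-invariant measure $\mu_\Sigma$. It is stochastically continuous by (12), and satisfies (2) on every graph by Step 1.

A homeomorphism $\psi$ as in (A4⁺) carries the law of the weighted punctures on $\Sigma$ to their law on $\Sigma'$. It carries $\mu_{z,a}$ to $\mu_{\psi(z),a}$, by Lemma 10. Thus (A4⁺) holds for each $\mu^n$, and hence for the limit.

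On graphs, the other axioms are checked as follows.

- (A1) and (A5) are immediate from (2).
- (A2) and (A3) follow from (U2).
- (A6) is Lemma 9(2).
- For (A7), use a graph with one face $F$. After integration over a boundary constraint, the edges of that boundary circle are independent Haar variables. Each occurs once in $\partial F$, so the integrated mass is $\int Q_{|F|}\,dx=1$.

These identities extend to all paths by (L1) and stochastic continuity. For (A2), use also a monotone class argument. For (A3), use dominated convergence; the integrated mass is finite by the identity on graphs. For (A6), lift an adapted metric to the cut surface. ∎

## 7. Proofs of the main statements

**Proof of Theorem 1.** Let $\mu$ be a stochastically continuous field. By Corollary 8, $Q$ is a Lévy density that determines $\mu$, and $Q$ is symmetric in the unoriented setting. By Proposition 7 and Lemma 11, the integrals in (1) are masses of $\mu$, so they are finite. Thus $Q$ is allowed.

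The field built from $Q$ in Proposition 12 has disc masses $Q$, by (2). It therefore equals $\mu$. In particular, (2) holds on every graph. ∎

**Proof of Theorem 2.** The preceding proof and Proposition 12 give the bijection and assertion 1.

If $\mu$ is Fellerian, then $Q_t$ is continuous and hence square integrable. Conversely, suppose that every $Q_t$ is square integrable. Then $Q_t=Q_{t/2}*Q_{t/2}$ is continuous. For $s\ge t$,
$$
\|Q_{s+\varepsilon}-Q_s\|_\infty\le\|Q_\varepsilon*Q_t-Q_t\|_\infty\longrightarrow0\qquad(\varepsilon\to0).
$$
So $Q$ is jointly continuous, and (2) and (U2) give the Feller property. This proves assertion 2.

In the unoriented setting, square integrability follows from (9).

In the oriented setting, take $G=\mathbb R/\mathbb Z$ and the gamma process modulo $1$:
$$
Q_t(x)=\sum_{y\in x+\mathbb Z}\gamma_t(y),\qquad
\gamma_t(y)=c_t\,y^{t-1}e^{-y}\,\mathbf 1_{y>0},
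$$
where $c_t$ normalises the integral to $1$. The identity $\gamma_s*\gamma_t=\gamma_{s+t}$ holds at every real number, and $Q_t$ is finite everywhere. Hence $Q$ is a Lévy density. Since $G$ is abelian, the integrals in (1) are values of $Q_t$, so $Q$ is allowed. But $Q_t\notin L^2$ for $t\le\frac12$. The corresponding field is therefore stochastically continuous and not Fellerian. ∎

**Proof of Corollary 3.** Regular fields in the sense of [L] or [G] satisfy the hypotheses of Theorem 1, and their Lévy process has marginals $Q_t\,dx$. The process therefore determines the field.

Under the conventions of [G], the functions $Q_t$ are also continuous and strictly positive, so the process is admissible. A regular field satisfying (2) on all graphs for an admissible process is, by [G, Definition 11.17], a Yang–Mills field. ∎

## References

[D] B. K. Driver, *YM₂: continuum expectations, lattice convergence, and lassos*, Comm. Math. Phys. 123 (1989).

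[G] F. Gabriel, *Planar Markovian holonomy fields*, arXiv:1501.05077. Numbering follows the version dated October 2016.

[L] T. Lévy, *Two-dimensional Markovian holonomy fields*, Astérisque 329 (2010); arXiv:0804.2230.

[LN] T. Lemoine and E. Nohra, *Universality of two-dimensional Markovian holonomy fields*, arXiv:2608.15923.

[Mi] A. A. Migdal, *Recursion equations in gauge field theories*, Sov. Phys. JETP 42 (1975).

[MTV] J. M. Mourão, T. Thiemann and J. M. Velhinho, *Physical properties of quantum field theory measures*, arXiv:hep-th/9711139.

[Sa] I. Sauzedde, *Homotopy and holonomy of the planar Brownian motion in a Poisson punctured plane*, arXiv:2110.15816.

[Se] A. Sengupta, *Gauge theory on compact surfaces*, Mem. Amer. Math. Soc. 126 (1997), no. 600.
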